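\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Non-equilibrium DC noise at finite temperature in a multichannel Luttinger liquid with impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact DC noise, and all higher cumulants of the transmitted charge, for an impurity in a repulsive Luttinger liquid with any number of channels. The temperature, the voltage, the Luttinger parameter and the backscattering amplitude of each channel are arbitrary. The same model describes a multichannel point contact in series with a resistor. We map the Keldysh expansion to a Kondo problem on the thermal circle, and solve it to all orders using integrability and analyticity in the voltage. The generating function is given by a single non-linear Schr\"odinger equation. The noise is an explicit integral over the solution of the linear one.
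\end{abstract}
\maketitle

\section{Introduction}

For free electrons, each channel of a conductor contributes independently to the noise, by an amount fixed by its transmission probability \cite{Butt}. Interactions spoil this in two ways. They make the scattering inelastic, and they couple the channels, so that a reflection in one channel changes the odds in all the others. Both effects occur in a quantum wire with spin, in a carbon nanotube, and in a multichannel point contact attached to a resistive circuit.

In this paper we compute the noise and the full counting statistics at finite temperature when both effects are present. We treat $k$ channels with unequal backscattering amplitudes, at any Luttinger parameter $0<g<1$ and any voltage. The generating function is given in (\ref{nls}) and (\ref{main}), and the noise in (\ref{noise}).

The case $k=1$ has a long history. Fendley, Ludwig and Saleur found the current \cite{FLS} and the zero-temperature noise \cite{FLSnoise}. Fendley and Saleur \cite{FS} then obtained the noise at finite temperature, for integer $1/g$, from the fluctuations of the Bethe-ansatz quasiparticles. The higher cumulants were found at $T=0$ in \cite{SW}, and at finite temperature for integer $1/g$ in \cite{KS}. The current at other values of $g$ is treated in \cite{BLZneq,Boulat}. Following \cite{DT}, Bazhanov, Lukyanov and Zamolodchikov expressed it through the phase shift of a Schr\"odinger equation \cite{BLZode}.

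For $k>1$ with equal amplitudes, the current was studied in \cite{LSS,FSmulti}, and was obtained at finite temperature by Lukyanov \cite{Luk}. Kotousov and Lukyanov \cite{KL} found the integrable structure behind unequal amplitudes, and proposed a differential equation for its spectrum. The potential (\ref{pot}) below is of their form. The counting statistics of a general conductor in series with a small resistance is known to leading logarithmic accuracy \cite{KN}. We know of no exact result for the finite-temperature noise of the interacting model with $k>1$.

The method of \cite{FS} needs quasiparticles which scatter diagonally, so we work with the Keldysh expansion instead. We use the ordered exponentials of \cite{BLZ}, and the idea of \cite{BLZneq} that functional relations together with analyticity in the voltage fix a perturbation series uniquely. The new steps are to add impurity spins which carry the counting field, to show that these spins simply deform the Schr\"odinger potential, and to find the required deformation by a Darboux transformation.

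The derivation holds to all orders in the backscattering, with the usual analytic regularization. For $T>0$ the series for each cumulant converges at weak backscattering, and our formulas are its analytic continuation to all couplings. In using them at strong coupling we make the standard assumption that the steady state at $T>0$ is analytic in the couplings.

In sect.\ II we relate the counting statistics to a Kondo problem and apply the Bethe ansatz. In sect.\ III we identify its eigenvalues with data of a Schr\"odinger equation. In sect.\ IV we obtain the generating function and the noise, and in sect.\ V we examine several limits.

\section{Charge fluctuations and an auxiliary Kondo problem}

We first write the generating function as an eigenvalue. We then embed this eigenvalue in a larger family, and derive relations obeyed by the whole family.

\subsection{General considerations}

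We take the interaction to involve only the total density. The total-charge mode then has Luttinger parameter $g$, and the other $k-1$ modes are free \cite{KF}. We set $\hbar=e=1$ and define
$$\epsilon={1-g\over k},\qquad q=e^{i\pi\epsilon}.$$
Once the backscattering matrix is diagonalized, the impurity and the voltage add the term
$$H_B=\sum_{a=1}^k\lambda_a\left(e^{i\phi_a-igVt}+e^{-i\phi_a+igVt}\right)$$
to the Hamiltonian. We include no other backscattering terms. At $\lambda_a=0$ the correlators vanish unless each channel is neutral, and otherwise are
\begin{equation}
\Big\langle\prod_j e^{i\sigma_j\phi_{a_j}(t_j)}\Big\rangle=\prod_{j<l}
\left[{i\sinh\pi T(t_j-t_l-i0)\over\pi T}\right]^{2\sigma_j\sigma_l(\delta_{a_ja_l}-\epsilon)},
\label{corr}
\end{equation}
with $\sigma_j=\pm1$. A resistor also couples only to the total charge. As for $k=1$ \cite{SS}, the same correlators therefore describe a point contact in series with a resistance $(\epsilon/g)\,h/e^2$. The dimensionless couplings are $\kappa_a=\lambda_a(2\pi T)^{-\epsilon}$, and ``order $m$'' will mean order $\kappa^{2m}$.

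Let $Q$ be the charge transmitted in a long time $t$, and write $\langle e^{\chi Q}\rangle\sim e^{tF(\chi)}$. The current is $I=F'(0)$ and the noise is $S=F''(0)$. Each backscattering event subtracts $g$ from the net injected charge $Q_0$. The latter is Gaussian, with conductance $G_0=kg/2\pi$, and it enters the weight of the incoming state as $e^{VQ_0/2T}$. The factor $e^{\chi Q_0}$ thus shifts the voltage, giving
\begin{equation}
F(\chi)=G_0\,\chi(V+T\chi)+F_B(V+2T\chi,-g\chi).
\label{FFB}
\end{equation}
Here $F_B(V,\zeta)$ generates the cumulants of the net number of backscattering events.

In the Keldysh expansion of $e^{tF_B}$, a vertex has weight $-ie^{\sigma\zeta/2}$ on the forward branch and $ie^{-\sigma\zeta/2}$ on the backward one. We label the $2m$ vertices in time order and put $\eta_j=\sigma_1+\dots+\sigma_j$. The order of two vertices along the contour depends only on the branch of the earlier one. The phase of (\ref{corr}) is therefore $(-1)^m\prod_jq^{\pm\sigma_j\eta_j}$, with the upper sign on the forward branch. Summing over branches gives $-2i\sigma_j\sinh(\zeta/2+i\pi\epsilon\eta_j)$ for each vertex. Including the sign $(-1)^m$, a step $\eta\to\eta+1$ and a step back together have the weight
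\begin{equation}
-4\sin[\pi\epsilon(M+\eta+1)]\,\sin[\pi\epsilon(N-M-\eta)],
\label{weight}
\end{equation}
evaluated at $N=0$ and $M=\zeta/2\pi i\epsilon$.

The modulus of (\ref{corr}) is a correlator of vertex operators $b_\pm=\sum_a\kappa_a:\!e^{\pm i\phi_a}\!:$ on a circle of length $2\pi$. Real time runs along the cylinder, and is generated by
$$H_0=\sum_an_a^2-\epsilon\eta^2+\nu\eta+\hbox{oscillator level},\qquad \nu=-{igV\over2\pi T}.$$
The integers $n_a$ are the charges of the channels, and $\eta=\sum_a n_a$. Let ${\sf e}_\pm$ be matrices which raise and lower a variable $s$ by one, and define
\begin{equation}
H=H_0-{\sf e}_+b_+-{\sf e}_-b_- .
\label{ham}
\end{equation}
This conserves $s-\eta$, which we fix to be $J=M-N/2$. If ${\sf e}_-{\sf e}_+$ is given by (\ref{weight}), the Keldysh series is the vacuum expectation value of $e^{-2\pi TtH}$. Since ${\rm Re}\,H_0$ has a gap for $g>0$,
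\begin{equation}
F_B=-2\pi T{\cal E},
\label{FE}
\end{equation}
where ${\cal E}$ is the eigenvalue of $H$ which vanishes at $\kappa=0$. States with this property will be called low-lying. We also define $\nu'=\nu+2\epsilon J$, which in the Keldysh problem equals $\nu-i\zeta/\pi$.

For integers $0\le M\le N$, (\ref{ham}) is a Kondo Hamiltonian with spin $N/2$. We solve this problem and then continue in $N$ and $M$. At any given order we take $\epsilon$ small and irrational, and in this section we take $|e^{i\pi\nu}|$ large. These restrictions are removed at the end by analytic continuation. Appendix A explains why the manipulations below produce no contact terms.

\subsection{Commuting transfer matrices}

The operators $b_\sigma(\alpha)=e^{i\alpha H_0}b_\sigma e^{-i\alpha H_0}$ obey
\begin{equation}
b_{\sigma'}(\alpha')b_\sigma(\alpha)=q^{2\sigma\sigma'}b_\sigma(\alpha)b_{\sigma'}(\alpha'),\qquad
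b_\sigma(2\pi)=b_\sigma\,e^{2\pi i\sigma\nu}q^{-4\sigma\eta-2},
\label{braid}
\end{equation}
for $0<\alpha-\alpha'<2\pi$. For any matrices ${\sf e}_\pm$ and $s$ we define, as in \cite{BLZ},
$${\bf L}=w^{2s}q^{2\eta s}\,{\cal P}\exp\Big[i\int_0^{2\pi}d\alpha\sum_\sigma{\sf e}_\sigma b_\sigma(\alpha)\Big],\qquad w=e^{-i\pi\nu}q^{-J}.$$
The ordered exponential is the Dyson series of $e^{2\pi iH_0}e^{-2\pi iH}$. Since $e^{2\pi iH_0}=e^{2\pi i\nu\eta}q^{-2\eta^2}$, in the sector $s-\eta=J$ we have
\begin{equation}
{\bf L}=w^{2J}e^{-2\pi iH}.
\label{dyson}
\end{equation}
Reordering the vertices with (\ref{braid}) shows that a product ${\bf L}_1{\bf L}_2$ is again of the form ${\bf L}$, with
\begin{equation}
s=s_1+s_2,\qquad{\sf e}_\pm={\sf e}^{(1)}_\pm q^{\mp2s_2}+{\sf e}^{(2)}_\pm .
\label{coprod}
\end{equation}

We now build the impurity in (\ref{ham}) from $N$ spins $1/2$, using (\ref{coprod}). Spin $i$ has ${\sf e}_+=\sigma^+$ and ${\sf e}_-=y_i\sigma^-$, with $y_i$ a free parameter. The two orderings of a pair of spins are intertwined by the six-vertex matrix $R_{12}$. It is the identity on parallel spins, and
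\begin{align*}
(qy_1-q^{-1}y_2)R_{12}|{+-}\rangle&=(y_1-y_2)|{+-}\rangle+(q-q^{-1})y_1|{-+}\rangle,\\
(qy_1-q^{-1}y_2)R_{12}|{-+}\rangle&=(y_1-y_2)|{-+}\rangle+(q-q^{-1})y_2|{+-}\rangle .
\end{align*}
Hence $R_{12}{\bf L}_1{\bf L}_2={\bf L}_2{\bf L}_1R_{12}$. With an auxiliary spin $0$ of parameter $y$, the matrices
$${\bf T}(y)=q^{N/2}\,{\rm tr}_0\,{\bf X},\qquad{\bf X}={\bf L}_0R_{0N}\cdots R_{01}$$
therefore commute with each other.

They also commute with $H$. From (\ref{braid}) we have $b_\sigma{\bf L}_0={\bf L}_0q^{-2\sigma s_0}b_\sigma$, while commuting with $H_0$ moves the endpoints of the integral. Together these give
$$\Big[H-\sum_\sigma q^{2\sigma(s_0-\eta-J)}{\sf e}^{(0)}_\sigma b_\sigma\Big]{\bf X}
={\bf X}\Big[H-\sum_\sigma q^{-2\sigma s}{\sf e}^{(0)}_\sigma b_\sigma\Big],$$
where $s$ refers to the $N$ spins. After taking ${\rm tr}_0$ we can put $\eta+J=s$ on the left. The two sums then cancel by cyclicity of the trace, because $q^{-2\sigma s}b_\sigma{\bf X}={\bf X}q^{-2\sigma(s+s_0)}b_\sigma$.

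We need three more properties. First, all factors of ${\bf X}$ are triangular at $y=0$, so
$${\bf T}(0)=2q^N\cos\pi\nu'.$$
Second, $R_{0i}$ is the permutation at $y=y_i$. The operators $K_i=q^{-N/2}{\bf T}(y_i)$ are thus Yang's \cite{Yang} products $R_{i,i-1}\cdots R_{i1}{\bf L}_iR_{iN}\cdots R_{i,i+1}$. Using $R_{ij}R_{ji}=1$ and (\ref{dyson}),
\begin{equation}
K_1\cdots K_N={\bf L}_1\cdots{\bf L}_N=w^{2J}e^{-2\pi iH}.
\label{yang}
\end{equation}
Third, ${\bf T}$ has a simple pole at $y=y_i/q^2$. As in the six-vertex model, multiplying its residue by ${\bf T}(y_i)$ projects the two auxiliary spins on their singlet \cite{KRS}. There ${\sf e}_\pm=s=0$ and ${\bf L}=1$, so the product does not depend on $\kappa$. We call this the inversion relation.

\subsection{The Bethe ansatz}

Let $\hat\Lambda(y)$ be the eigenvalue of ${\bf T}$ on a low-lying state with $M$ up spins, at generic $y_i$. Each power of $y$ in ${\bf L}_0$ comes with one $b_-$, so
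\begin{equation}
\hat\Lambda(y)=2q^N\cos\pi\nu'+\sum_i{r_i\,y\over y-y_i/q^2}+\sum_{n\ge1}d_ny^n,\qquad d_n=O(\kappa^{2n}).
\label{form}
\end{equation}
At $\kappa=0$ it is a six-vertex eigenvalue. Thus
\begin{equation}
\hat\Lambda(y)=e^{i\pi\nu}{{\cal Q}(y/q^2)\over{\cal Q}(y)}
+e^{-i\pi\nu}{{\cal Q}(q^2y)\over{\cal Q}(y)}\prod_i{y-y_i\over y-y_i/q^2},\qquad
{\cal Q}(y)=A(y)\prod_{r=1}^M\Big(1-{v_r\over y}\Big),
\label{TQ}
\end{equation}
with $A=1$. For $e^{i\pi\nu}\to\infty$ the roots $v_r$ tend to the points $y_i/q^2$ of the up spins.

The form (\ref{TQ}) persists to all orders, with
$$\ell(y)\equiv\ln{A(y/q^2)\over A(y)}=\sum_{n\ge1}\ell_ny^n,\qquad\ell_n=O(\kappa^{2n}).$$
To see this, choose any $\ell_n$ and solve the Bethe equations, which remove the poles at the $v_r$. Then (\ref{TQ}) has the form (\ref{form}) and obeys the inversion relations. Its $d_n$ equals $(e^{i\pi\nu}-e^{-i\pi\nu}q^{2n})\ell_n$, up to terms with lower $\ell$'s or of higher order. We can therefore choose the $\ell_n$ to match the true $d_n$. The $r_i$ then match as well, because they solve the $N$ quadratic inversion relations. At $\kappa=0$ and large $e^{i\pi\nu}$ these have $2^N$ distinct solutions, one for each set of up spins, so each solution is simple and has a unique perturbation.

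We now define
\begin{equation}
n\tau_n=\sum_iy_i^n-(1+q^{2n})\sum_rv_r^n .
\label{tau}
\end{equation}
Up to constants, the eigenvalues of the $K_i$ and the Bethe equations are
\begin{align*}
\ln K_i&=\sum_r\ln{1-q^2v_r/y_i\over1-v_r/y_i}+\ell(y_i),\\
0&=\sum_i\ln{1-q^2v_r/y_i\over1-v_r/y_i}+\sum_{r'\ne r}\ln{1-q^2v_{r'}/v_r\over1-q^{-2}v_{r'}/v_r}+\ell(v_r)+\ell(q^2v_r).
\end{align*}
The summand in $r'$ is antisymmetric in $r,r'$ up to a constant. We sum the first line over $i$, subtract the sum of the second over $r$, and use (\ref{yang}). Since ${\cal E}$ vanishes at $\kappa=0$, this gives
\begin{equation}
-2\pi i\,{\cal E}=\sum_nn\,\ell_n\tau_n .
\label{energy}
\end{equation}

Next we repeat the subtraction with the weights $d\ln y_i$ and $d\ln v_r$. Each logarithm of a ratio now multiplies the logarithmic differential of the same ratio. Thus $\sum_i\ln K_i\,d\ln y_i$ differs from $\sum_n\ell_nd\tau_n$ by a closed form.

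The first of these forms is itself closed, as in the compatibility of the difference equations of \cite{FR}. Conjugation by $R$ matrices permutes the spins, so it is enough to check the pair $1,2$. Here $K_1=X_1R_{12}$ and $K_2=R_{12}^{-1}X_2$, where $X_1$ is independent of $y_2$ and $X_2$ is independent of $y_1$. First-order perturbation theory in the common eigenstate gives
$$y_2\partial_2\ln K_1=\langle R_{12}^{-1}y_2\partial_2R_{12}\rangle,\qquad
y_1\partial_1\ln K_2=-\langle R_{12}^{-1}y_1\partial_1R_{12}\rangle .$$
These agree because $R_{12}$ depends only on $y_1/y_2$. We conclude that
\begin{equation}
\sum_nd\ell_n\wedge d\tau_n=0 .
\label{closed}
\end{equation}

Equation (\ref{closed}) implies that all low-lying states are described by one function. Note first that a spin with $y_i=0$ cannot be lowered. Both $H$ and ${\bf T}$ are triangular in it, and their eigenvalues are those of the chain without it, at the same $\nu$. Working to order $m$, we may therefore assume that there are at least $m$ down spins.

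Only $\ell_1,\dots,\ell_m$ enter (\ref{closed}) at this order. We replace the parameters of $m$ down spins by $\tau_1,\dots,\tau_m$ as coordinates. This is allowed because at large $e^{i\pi\nu}$ the Jacobian is a Vandermonde determinant. Then (\ref{closed}) says that the $\ell_n$ do not depend on the remaining $y_i$. Scaling these to zero sends the $v_r$ to zero and leaves a chain with all spins down. Hence in every low-lying state of every chain
\begin{equation}
\ell_n={\partial\Phi(\tau;\nu)\over\partial\tau_n},
\label{univ}
\end{equation}
with the same function $\Phi$. By (\ref{energy}), its term of order $m$ is $-2\pi i/m$ times the energy of the all-down state at that order. This energy is a symmetric polynomial in the $y_i$, and so a polynomial in the $\tau_n$.

It is convenient to expand at large $y$ and to rescale the eigenvalue by a factor which is the same for all states:
$$\Lambda(y)=\hat\Lambda(y)\exp\Big[i\sum_{n\ge1}{\tan\pi n\epsilon\over n\,y^n}\sum_jy_j^n\Big].$$
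Then (\ref{TQ}) becomes
\begin{equation}
\Lambda(y)=e^{\Theta(y)}+e^{-\Theta(q^2y)},\qquad
\Theta(y)=i\pi\nu+\sum_{n\ge1}\left[\ell_ny^n+i\tan(\pi n\epsilon)\,\tau_ny^{-n}\right].
\label{miura}
\end{equation}
At given $\nu$, the Laurent series $\Lambda=\sum_n\Lambda_ny^n$ determines the $\ell_n$ and $\tau_n$ recursively.

\subsection{Return to the Keldysh weights}

We now specialize to
$$y_i=y_0\,q^{2i-N},\qquad y_0\equiv-4q^{-1}\sin^2\pi\epsilon .$$
By fusion \cite{KRS}, the states ${\sf e}_+^l|{-\cdots-}\rangle$ then span an invariant subspace of spin $N/2$. On it, ${\sf e}_-{\sf e}_+$ is given by (\ref{weight}), and $R_{0N}\cdots R_{01}$ has only the one pole at $y=q^{-N}y_0$.

Equations (\ref{energy}), (\ref{univ}) and (\ref{miura}) still hold at these special values. Indeed, at each order they are polynomial identities among the commuting matrices which represent $H$ and the $\Lambda_n$ on the low-lying states, and these matrices are polynomial in the $y_i$. With only one pole, (\ref{form}) gives
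$$\hat\Lambda_{-n}=(q^{-N}y_0)^n(\hat\Lambda_0-2q^N\cos\pi\nu'),\qquad n\ge1 .$$

Together with (\ref{univ}) and (\ref{miura}), these conditions fix the $\tau_n$ recursively. They give each order of ${\cal E}$ as a Laurent polynomial in $q^N$ and $q^{2M}$. Perturbation theory with the weights (\ref{weight}) also gives such a polynomial. The two agree for all integers $0\le M\le N$, and $q$ is not a root of unity, so they are identical. We may thus put $N=0$ and $q^{2M}=e^\zeta$. The power sums of the $y_i$ then vanish, so $\Lambda=\hat\Lambda$. The Keldysh problem is therefore solved by (\ref{energy}), (\ref{univ}), (\ref{miura}) and
\begin{equation}
\Lambda_{-n}=y_0^n\,(\Lambda_0-2\cos\pi\nu'),\qquad n\ge1 .
\label{pole}
\end{equation}
In words, $\Lambda$ has one simple pole, at $y_0$, and equals $2\cos\pi\nu'$ at $y=0$.

\section{From the Kondo problem to a Schr\"odinger equation}

In this section we determine $\Phi$. We consider
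\begin{equation}
\Psi''=\left[e^{2\theta}U(x)+W(x)\right]\Psi,\qquad
U=e^{2x}\Big(1+\sum_{n\ge1}u_ne^{-2n\epsilon x}\Big),\qquad W=\nu^2+\sum_{n\ge1}c_ne^{2n\epsilon x},
\label{ode}
\end{equation}
in perturbation theory in the $u_n$ and $c_n$. Let $\Psi(x,\theta)$ be the solution which behaves as $(e^{2\theta}U)^{-1/4}\exp(-e^\theta\int^x\sqrt U)$ for $x+\theta\to+\infty$, with the integral done term by term. At zeroth order it is proportional to the Bessel function $K_\nu(e^{x+\theta})$. The functions $\Psi(x,\theta\pm i\pi)$ solve the same equation, and the Wronskian of $\Psi(x,\theta)$ and $\Psi(x,\theta+i\pi)$ does not depend on $\theta$. Hence
\begin{equation}
\Psi(x,\theta-i\pi)+\Psi(x,\theta+i\pi)=\Lambda\,\Psi(x,\theta),
\label{stokes}
\end{equation}
where the Stokes multiplier $\Lambda$ is even in $\nu$.

As $x\to-\infty$ we have $\Psi\to D_+(\theta)e^{-\nu x}+D_-(\theta)e^{\nu x}$. Shifting $x$ shows that $e^{\nu\theta}D_+$ depends only on $u_ne^{2n\epsilon\theta}$ and $c_ne^{-2n\epsilon\theta}$. If we put
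$$y=y_0e^{2\epsilon\theta},\qquad e^{\Theta}=D_+(\theta-i\pi)/D_+(\theta),$$
then (\ref{stokes}) takes exactly the form (\ref{miura}). This defines $\ell_n$ and $\tau_n$ as series in $u$ and $c$. A first-order change of the potential changes $\ln D_+$ by its integral against $I_\nu K_\nu$, so
\begin{equation}
\ell_n=y_0^{-n}(q^{-2n}-1)\,Y(1-n\epsilon)\,u_n+\dots,\qquad
\tau_n=y_0^{n}(q^{2n}+1)\,Y(n\epsilon)\,c_n+\dots,
\label{linear}
\end{equation}
where, by analytic continuation in $\mu$,
$$Y(\mu)=\int dx\,e^{2\mu x}I_\nu(e^x)K_\nu(e^x)={\Gamma(\mu)\Gamma({1\over2}-\mu)\Gamma(\nu+\mu)\over4\sqrt\pi\,\Gamma(1+\nu-\mu)} .$$

The map from $(u,c)$ to $(\ell,\tau)$ is thus invertible. We can rewrite (\ref{univ}) as $u_n=u_n(c,\nu)$, and the energy as ${\cal E}(c,\nu)$. At each order these are polynomials in the $c_n$, and their coefficients have three properties.

(i) They are analytic for ${\rm Re}\,\nu>-\epsilon$. For $\Phi$ this is shown in appendix A. In (\ref{ode}), the solution behaving as $e^{\nu x}$ is a series in $e^{(\nu+2\mu)x}$ with $\mu\ge\epsilon$, whose denominators are $\mu(\mu+\nu)$. The series for $\ell_n$ and $\tau_n$ are therefore analytic in this region, and the coefficients shown in (\ref{linear}) do not vanish there.

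(ii) They are even in $\nu$. Reversing $\nu$, $\eta$ and all spins, and exchanging $b_+$ with $b_-$, changes $H$ and ${\bf T}$ only by a similarity transformation. The all-down state at $-\nu$ therefore has the same $\Lambda$ and ${\cal E}$ as the all-up state at $\nu$. The Stokes multiplier is even, so the two states have the same $u$ and $c$. Since (\ref{univ}) holds for both, $u_n(c,-\nu)=u_n(c,\nu)$ and ${\cal E}(c,-\nu)={\cal E}(c,\nu)$.

(iii) As $\nu\to\infty$ with ${\rm Re}\,\nu\ge0$, both $u_n$ and ${\cal E}/\nu$ are series in the $c_l/\nu$ with bounded coefficients. Here we use the WKB formula
\begin{equation}
\ln D_+\approx\int dx\,\sqrt{e^{2\theta}U+W},
\label{wkb}
\end{equation}
on the line ${\rm Im}(x+\theta)=\arg\nu$. It shows that $\nu^{2n\epsilon-1}\ell_n$ and $\nu^{-2n\epsilon-1}\tau_n$ are bounded series in $u_l$ and $c_l/\nu^2$. Because $\tau_n$ vanishes at $c=0$, $\nu^{-2n\epsilon}\tau_n$ is a bounded series in $u_l$ and $c_l/\nu$. By appendix A, $\Phi/\nu$ is a bounded series in the $\nu^{-2n\epsilon}\tau_n$. The claim follows on solving (\ref{univ}), since $\nu^{2n\epsilon-1}Y(1-n\epsilon)$ has a non-zero limit.

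By (i) and (ii) all the coefficients are entire functions of $\nu$, so Liouville's theorem applies. It shows that {\it the $u_n$ depend neither on $c$ nor on $\nu$, and ${\cal E}$ is linear in $c$ and independent of $\nu$}. The constants $u_n$ can be read off from one pole in $\nu$, which we do in appendix B. The result is
\begin{equation}
U(x)=e^{2x}\prod_{a=1}^k\left(1+z_ae^{-2\epsilon x}\right),\qquad
z_a=\left[{2\pi\lambda_a\over\Gamma(1-\epsilon)\,(\pi T)^\epsilon}\right]^2 .
\label{pot}
\end{equation}
Thus the barrier fixes $U$, and the impurity spins affect only $W$.

Since ${\cal E}$ is independent of $\nu$, we can evaluate it from (\ref{wkb}), to linear order in $c$. We change variables by $U=e^{2X}$ and expand
$${dx\over dX}=1+\sum_{n\ge1}n\epsilon\,\tilde u_ne^{-2n\epsilon X},\qquad
(W-\nu^2){dx\over dX}=\sum_{n=-\infty}^\infty\tilde c_ne^{2n\epsilon X}.$$
In (\ref{wkb}), $\ell_n$ at $c=0$ is now proportional to $\tilde u_n$, and $\tau_n$ to $\tilde c_n$. The constants are those of (\ref{linear}), because $\tilde u_n=u_n$ and $\tilde c_n=c_n$ at lowest order. Using $Y(\mu)Y(1-\mu)=\pi/[4(2\mu-1)\sin2\pi\mu]$ in (\ref{energy}) gives
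$$4\epsilon{\cal E}=\sum_{n\ge1}{n\epsilon\,\tilde u_n\tilde c_n\over2n\epsilon-1}.$$

To simplify this, let $\xi=\sum_n\tilde c_ne^{2n\epsilon X}/(2n\epsilon-1)$. The constant term of a Laurent series in $e^{2\epsilon x}$ is its average over an imaginary period. Changing variables in this average shows that $\tilde c_0=0$, and that the sum above is the constant term of $\xi$. Therefore
\begin{equation}
4\epsilon{\cal E}=\xi_0,\qquad\hbox{where}\quad
\xi'-{U'\over2U}\,\xi=W-\nu^2,\qquad\xi=\sum_n\xi_ne^{2n\epsilon x}.
\label{xi}
\end{equation}

\section{The noise and the higher cumulants}

It remains to find the $W$ whose Stokes multiplier obeys (\ref{pole}). We define
$$p={gV\over2\pi T},\qquad\gamma={g^2\chi(V+T\chi)\over2\pi\epsilon T}.$$
With the arguments required in (\ref{FFB}), we have $\nu'^2=-p^2$ and $\nu^2=-p^2-2\epsilon\gamma/\pi$.

Let $\psi(x)$ be the solution of
\begin{equation}
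-\psi''+\left[U+\gamma^2U^2\psi^4+{2\epsilon\gamma\over\pi}\,{\rm P}\!\!\int{j(x')\,dx'\over1-e^{2\epsilon(x-x')}}\right]\psi=p^2\psi,
\qquad j\equiv U'\psi^2+4U\psi\psi',
\label{nls}
\end{equation}
which decays as $x\to+\infty$ and is normalized by $\int U'\psi^2dx=1$. Here $U$ is given by (\ref{pot}), and all integrals run over the real line. Our main result is
\begin{equation}
F(\chi)={g\over2\pi\epsilon}\,\chi(V+T\chi)\,(1-g\,{\cal U}),\qquad{\cal U}\equiv2\int U\psi^2dx .
\label{main}
\end{equation}
Equation (\ref{nls}) is to be solved in powers of $\gamma$, and the $n$th cumulant needs order $\gamma^{n-1}$. Each order follows from a Volterra equation integrated from $+\infty$, so $\psi^2$ is unique. At each order $\psi$ grows at most as a power when $x\to-\infty$, where $U\sim e^{2gx}$, so all the integrals converge.

To derive (\ref{main}), we introduce the Cauchy transform
$$({\cal C}f)(x)={2\epsilon\over\pi}\int{f(x')\,dx'\over1-e^{2\epsilon(x-x')}},\qquad0<{\rm Im}\,x<{\pi\over\epsilon}.$$
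On the lower and upper edges of this strip it equals the principal value plus and minus $if$. We take
$$W=-p^2+\gamma\,{\cal C}j,$$
and call its values on these two edges $W_+$ and $W_-$. Since $\int j\,dx=-1$, we have $W(+\infty)=\nu'^2$ and $W(-\infty)=\nu^2$. Equation (\ref{nls}) says precisely that
$$\psi_\pm=\psi\,\exp\Big[\mp i\gamma\int_x^\infty U\psi^2\Big]\qquad\hbox{obey}\qquad\psi_\pm''=(U+W_\pm)\psi_\pm .$$

We now use this $W$ in (\ref{ode}). The solution $\Psi(x,\theta)$, and the vector $\vec D=(D_+,D_-)$, are analytic for $-\pi/\epsilon\le{\rm Im}\,\theta\le0$. For real $x$ and $\theta$, the functions $\Psi_+=\Psi(x,\theta)$ and $\Psi_-=\Psi(x+i\pi/\epsilon,\theta-i\pi/\epsilon)$ are the decaying solutions in the potentials $e^{2\theta}U+W_\pm$. They are related by a binary Darboux transformation \cite{MS}:
\begin{equation}
\Psi_+=\Psi_-+2i\gamma\,\psi_+\,{\psi_-\Psi_-'-\psi_-'\Psi_-\over e^{2\theta}-1}.
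\label{darboux}
\end{equation}
To check this, note that the derivative of the fraction is $U\psi_-\Psi_-$. Applying $\partial_x^2-e^{2\theta}U-W_+$ to the right-hand side then gives $(W_--W_++2i\gamma j)\Psi_-=0$. Both sides also have the same asymptotic form at $+\infty$.

As $x\to-\infty$, the ratio $\psi_+/\psi_-$ becomes constant, so the second term in (\ref{darboux}) acts as a nilpotent matrix. Thus
$$\vec D(\theta)={\bf G}(e^{2\theta})\,\vec D(\theta-i\pi/\epsilon),$$
where ${\bf G}$ has unit determinant and its only singularity is a simple pole at $e^{2\theta}=1$. This relation continues $\vec D$ to $0<{\rm Im}\,\theta<2\pi$, with just one simple pole, at $\theta=i\pi$. By (\ref{stokes}), $\Lambda$ is a constant times $\det[\vec D(\theta-i\pi),\vec D(\theta+i\pi)]$. Both columns are multiplied by the same ${\bf G}$, so $\Lambda$ has period $i\pi/\epsilon$. It is therefore a single-valued function of $y$. Its only singularity at finite non-zero $y$ is a simple pole at $\theta=0$, which is $y=y_0$.

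At each order $\vec D$ grows at most exponentially in ${\rm Re}\,\theta$, so $\Lambda$ is rational in $y$. For ${\rm Re}\,\theta\to-\infty$, the region where $e^{2\theta}U$ is of order one moves to $x=+\infty$. There (\ref{ode}) is Bessel's equation of order $\nu'$, so $\Lambda=2\cos\pi\nu'$ at $y=0$. For ${\rm Re}\,\theta\to+\infty$ this region moves to $x=-\infty$, where
$$W=\nu^2+\sum_{n\le m}c_ne^{2n\epsilon x}+O(e^{2(m+1)\epsilon x}),\qquad c_n={2\epsilon\gamma\over\pi}\int j\,e^{-2n\epsilon x}dx .$$
For small $\epsilon$ the remainder contributes only at relative order $y^{-m-1}$. The large-$y$ expansion of $\Lambda$ therefore agrees with the series of sect.\ III in all the terms needed at order $m$. Hence these $c_n$ satisfy (\ref{pole}), and they are the ones belonging to the Keldysh problem.

Finally we solve (\ref{xi}). Put $\rho=\gamma U\psi^2$, so that $\gamma j=2\rho'-\rho U'/U$. Then
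$$\Big(\partial_x-{U'\over2U}\Big)\,2{\cal C}\rho=\gamma\,{\cal C}j+\Big[{\cal C},{U'\over U}\Big]\rho .$$
The commutator is a linear combination of the functions $1/(z_a+e^{2\epsilon x})$. Expanded in the $z_a$, it contains only negative powers of $e^{2\epsilon x}$, and these do not affect $\xi_0$. Since $W-\nu^2=\gamma{\cal C}j+2\epsilon\gamma/\pi$, we have $\xi=2{\cal C}\rho-2\epsilon\gamma/\pi$ up to negative powers. The constant term of $2{\cal C}\rho$ is $2\epsilon\gamma\,{\cal U}/\pi$, so
$${\cal E}={\gamma\over2\pi}({\cal U}-1).$$
With (\ref{FE}) and (\ref{FFB}) this gives (\ref{main}).

At each order both sides of (\ref{main}) are analytic in $V$ and in $\epsilon$, so the result holds for all $V$ and all $0<g<1$. The decaying solution is entire in the $z_a$, and its normalization integral at $\gamma=0$ is positive for $z_a\ge0$. Each cumulant is thus analytic for all $z_a\ge0$, and its series converges near $z_a=0$.

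The first two cumulants involve only the linear equation
$$-\psi''+U\psi=p^2\psi .$$
The current is $I=gV(1-g\,{\cal U})/2\pi\epsilon$. Here $p\,{\cal U}$ is a derivative of the phase shift, as in \cite{BLZode}. For the noise we define $\hat\jmath(\omega)=\int j\,e^{-i\omega x}dx$, with $j$ built from this linear solution, and
$${\partial\over\partial\theta_B}=2\epsilon\sum_az_a{\partial\over\partial z_a}.$$
This derivative rescales all the crossover temperatures $T_a\propto\lambda_a^{1/\epsilon}$ together. First-order perturbation theory in $\gamma$, given in appendix C, yields
\begin{equation}
S=2TG+{g^2Tp^2\over\pi\epsilon^2}\,{\partial{\cal B}\over\partial\theta_B},\qquad
{\cal B}=\int d\omega\,{\coth(\pi\omega/2\epsilon)\over\omega(\omega^2-4p^2)}\left(1-|\hat\jmath(\omega)|^2\right),
\label{noise}
\end{equation}
where $G=dI/dV$. The integrand is regular, because $|\hat\jmath|=1$ at $\omega=0$ and $\omega=\pm2p$.

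\section{Various limits}

We now test (\ref{main}) and (\ref{noise}) in cases where the answer can be found by other means.

\subsection{$T=0$}

At low temperature $p$ is large, and $\psi\approx\sin(\int P\,dx)/\sqrt{pP}$ with $P=\sqrt{p^2-U}$. The transform $\hat\jmath$ is dominated by the point where $2P=|\omega|$. By stationary phase, the integrand of ${\cal B}$ is $\pi U/4p^2U'$ evaluated there. Changing variables from $\omega$ to $x$ gives ${\cal B}=\pi{\cal U}/2p$, so
$$S=-{g\over2\epsilon}{\partial I\over\partial\theta_B}.$$
For $k=1$ this is the relation of \cite{FLSnoise}. An extension of it to finite temperature was sought in \cite{FS}. Equation (\ref{noise}) shows that $S-2TG$ is still the derivative of an explicit quantity, which reduces to the current as $T\to0$.

\subsection{$V=0$}

The integral ${\cal B}$ is finite at $p=0$, so (\ref{noise}) gives the Johnson-Nyquist formula $S=2TG$. More generally, $F$ depends on $\chi$ only through $\chi(V+T\chi)$. It therefore obeys the fluctuation theorem $F(\chi)=F(-\chi-V/T)$, as found for $k=1$ in \cite{KS}.

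\subsection{Free fermions}

Let $\epsilon\to0$ at fixed $z_a$, and put ${\cal T}_a=1/(1+z_a)$. In the region which matters, $U\propto e^{2\beta x}$ with $\beta=g+\epsilon\sum_a{\cal T}_a$. Thus ${\cal U}=1/\beta$ and $G=\sum_a{\cal T}_a/2\pi$. At $\beta=1$ we have $\psi\propto K_{ip}(e^x)$, and
$$|\hat\jmath|^2={\pi\omega(\omega^2-4p^2)\over8p^2}\,{\coth(\pi\omega/2)\,\sinh^2\pi p\over\sinh^2(\pi\omega/2)-\sinh^2\pi p}.$$
The factor $\coth(\pi\omega/2\epsilon)$ becomes a sign, and the integral in (\ref{noise}) is elementary. Restoring $\beta$ by scaling gives
$${\cal B}={1\over2p^2}\ln{\sinh(\pi p/\beta)\over\pi p/\beta}.$$
Since $\partial\beta/\partial\theta_B=-2\epsilon^2\sum_a{\cal T}_a(1-{\cal T}_a)$, we obtain
$$S={1\over2\pi}\sum_a\left[2T\,{\cal T}_a^2+V\coth\Big({V\over2T}\Big){\cal T}_a(1-{\cal T}_a)\right].$$
This is the multichannel free-electron formula \cite{Butt}.

\subsection{Classical limit}

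A test at strong interaction is provided by $k=1$ and $g\to0$, with $Z=z_1/g^2$ fixed. The oscillators drop out of (\ref{ham}), which becomes a tridiagonal matrix with diagonal entries $g\eta^2+\nu\eta$. Direct perturbation theory with the weights (\ref{weight}) gives, at lowest order in $V$,
$$S-2TG={Tp^2\over\pi g}\Big(Z-{63\over64}Z^2+\dots\Big).$$

In (\ref{pot}), the term $e^{2x}$ acts as a hard wall. At $p=0$ one finds $\hat\jmath\propto1+Za(\mu)+Z^2a(\mu)a(\mu+1)+\dots$, where $\mu=-i\omega/2g$ and $a(\mu)=(2\mu+1)/[2(\mu+1)^3]$. The residues at $\mu=-1$ and $\mu=-2$ give $g^3{\cal B}=Z/2-63Z^2/256+\dots$. Inserting this in (\ref{noise}) reproduces both coefficients.

\subsection{Weak-backscattering limit}

At first order, (\ref{pole}) gives $\tau_1=2\sin(2\pi\epsilon)(\cos\pi\nu-\cos\pi\nu')/\sin\pi(\nu+\epsilon)$. Taking $\ell_1$ from (\ref{linear}), we find
\begin{equation}
F_B(V,\zeta)={4\pi T\sum_a\kappa_a^2\over\Gamma(2-2\epsilon)}\,|\Gamma(1-\epsilon+ip)|^2\left[\cosh(\pi p+\zeta)-\cosh\pi p\right].
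\label{weak}
\end{equation}
This agrees with the golden rule. By (\ref{FFB}) it implies
$$S=g\coth\Big({gV\over2T}\Big)(G_0V-I)+2T(2G-G_0),$$
which is the noise of independent quasiparticles of charge $g$ \cite{KFnoise}.

\subsection{Strong-backscattering limit}

For large $z_a$ we rescale $x$ by $g$ and shift it. The potential then has the form (\ref{pot}) with
$$\epsilon\to-{\epsilon\over g},\qquad z_a\to{1\over z_a}\Big({g^2\over\prod_bz_b}\Big)^{\epsilon/g}.$$
The Darboux argument applies to the expansion in these new couplings, with the ends $x=\pm\infty$ exchanged. It gives (\ref{pole}) with $\nu=-iV/2\pi T$ and $\nu'=\nu-i\chi/\pi$.

The commutator used in solving (\ref{xi}) now has a constant term, which is fixed by its limit at $x\to-\infty$. Including it gives ${\cal E}=\gamma({\cal U}-1/g)/2\pi$, so that $-2\pi T{\cal E}$ is $F$ itself. The solution of (\ref{pole}) is meromorphic in $\epsilon$ at each order. The asymptotic expansion of $F$ at strong backscattering is therefore the Keldysh series for tunneling operators of unit charge and dimension $1+\epsilon/g$. By (\ref{weak}), its first term is proportional to $\cosh(V/2T+\chi)-\cosh(V/2T)$. Hence $S=\coth(V/2T)\,I$, as expected for independent electrons.

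\section{Conclusion}

We have obtained the finite-temperature noise and counting statistics of a barrier with any number of interacting channels. The barrier enters only through the potential (\ref{pot}), where each channel contributes one factor. The number of channels and the arithmetic of $g$ therefore have no effect on the form of the answer. For $k=1$ and integer $1/g$, equation (\ref{noise}) and the Bethe-ansatz formula of \cite{FS} describe the same quantity, although we have not transformed one directly into the other.

We have counted only the total charge, with a common voltage and temperature for all channels. Resolving the individual channels would change the weights (\ref{weight}). The AC noise involves the excited states of (\ref{ham}) and their matrix elements, and remains open.

\appendix
\section{The Coulomb-gas integrals}

All the matrix elements in sect.\ II are ordered integrals of products of powers. We define them by analytic continuation in the exponents. When the exponents are large, the splitting of integration regions and the integrations by parts are valid with no contact terms. They remain valid after continuation unless we land on a pole.

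A pole comes from a cluster of $n\ge2$ colliding vertices, with total charges $n_a$. Such a cluster scales with the exponent
$$\sum_an_a^2-1+\epsilon(n-\eta^2),$$
and a pole requires this to be a non-positive integer. For irrational $\epsilon$ that would need $n=\eta^2$ and $\sum_an_a^2\le1$, which is impossible. For a collision with an endpoint the exponent is larger by one, and again there is no pole. When $0<g<1$ the exponent is positive unless all the $n_a$ vanish. The only divergence removed by the continuation is therefore the vacuum energy, which cancels between the two Keldysh branches.

In the all-down state, the intermediate states at order $m$ have $0\le\eta\le m$. For $\eta>0$ they obey ${\rm Re}\,H_0\ge\eta(1-m\epsilon+{\rm Re}\,\nu)$, and for $\eta=0$ their energies do not involve $\nu$. The energy at this order, and with it $\Phi$, is thus analytic for ${\rm Re}\,\nu>m\epsilon-1$.

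At large $\nu$ we rotate all time differences by the phase $e^{-i\arg\nu/2}$. The factor $e^{-\nu\int\eta}$ then binds the vertices into clusters with total $\eta=0$ and size $1/|\nu|$. Apart from the identity, such a cluster contains only operators of dimension at least one. The connected correlations between clusters therefore fall at least as the inverse square of the distance, and are integrable uniformly in $\nu$. Rescaling the times by $\nu$, the $2m$ vertices and $2m-1$ integrations give $O(|\nu|^{1-2m\epsilon})$. This is the bound used in sect.\ III.

\section{The constants $u_n$}

We compare the residues of $\ell_n$ at $\tau=c=0$ and $\nu=n\epsilon-1$. In (\ref{ode}), only the term linear in $u_n$ has this pole. From (\ref{linear}),
\begin{equation}
{\rm Res}\,(qy_0)^n\ell_n=-{2\pi i\,4^{-n\epsilon}\over\Gamma(n\epsilon)^2}\,u_n .
\label{res}
\end{equation}

In the Kondo problem, the pole comes from the intermediate states with $n_a=1$ in $n$ of the channels and no oscillators. They have $H_0=n(\nu+1-n\epsilon)$. The amplitude to create one of them is $\prod\kappa_a$ times a Selberg integral \cite{Selberg},
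$${\cal A}_n=n\int_0^1\prod_{i=1}^{n-1}dx_i\,x_i^{(n-1)\epsilon-1}(1-x_i)^{-2\epsilon}\prod_{i<l}|x_i-x_l|^{-2\epsilon}
=n\,{\Gamma(1-n\epsilon)\over\Gamma(1-\epsilon)^n}\prod_{l=1}^{n-1}{\pi\over\sin\pi l\epsilon}.$$
The all-down energy at order $n$ thus has the residue $-\langle{\sf e}_-^n{\sf e}_+^n\rangle\,e_n(\kappa^2){\cal A}_n^2/n$. Here $e_n$ is the elementary symmetric polynomial, which vanishes for $n>k$.

We evaluate this for spin $N/2$, where both sides of (\ref{energy}) are Laurent polynomials in $q^N$. To first order in $N$,
$$\langle{\sf e}_-^n{\sf e}_+^n\rangle=-4^n\pi\epsilon N\sin\pi n\epsilon\prod_{l=1}^{n-1}\sin^2\pi l\epsilon,\qquad
n\tau_n={(qy_0)^n\pi\epsilon nN\over\sin\pi n\epsilon}.$$
Products of the $\tau$'s are of higher order in $N$, so (\ref{energy}) gives
$${\rm Res}\,(qy_0)^n\ell_n=-{2\pi i\over\Gamma(n\epsilon)^2}\left[{2\pi\over\Gamma(1-\epsilon)}\right]^{2n}e_n(\kappa^2).$$
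Comparing with (\ref{res}) yields $u_n=e_n(z)$, which is (\ref{pot}).

\section{The second cumulant}

Let $\Delta=2\epsilon\gamma/\pi$. From (\ref{main}),
\begin{equation}
S={2TI\over V}-{4g^2Tp^2\over\pi\epsilon}\,{\partial{\cal U}\over\partial\Delta}\bigg|_{\Delta=0}.
\label{S1}
\end{equation}
To first order, (\ref{nls}) raises $p^2$ by $\Delta$ and adds the potential $\Delta\,W_1$, where
$$W_1(x)={\rm P}\!\!\int{j(x')\,dx'\over e^{2\epsilon(x'-x)}-1}$$
vanishes at $-\infty$.

Put $f=\psi^2$ at $\Delta=0$. The derivative of $\psi'^2+(p^2-U)\psi^2$ is $-U'f$, so our normalization means that $\psi\to\sin(px+\delta)/p$ at $-\infty$. At fixed $p$, a change of the potential changes $\delta$ by $p$ times its integral against $f$. Let a dot denote the derivative under $U\to e^{2\theta}U$, which is $\partial/\partial\theta_B$ combined with a shift of $x$. Then $\dot\delta=p\,{\cal U}$.

At fixed asymptotic amplitude, it follows that $W_1$ changes $2\int Uf$ by $\Delta\int W_1\dot f$. It changes $\int U'f$ by $\Delta\int W_1f'$. Thus
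$${\partial{\cal U}\over\partial\Delta}={\partial{\cal U}\over\partial p^2}+\int W_1\,(\dot f-{\cal U}f')\,dx .$$
The Schr\"odinger equation gives $j={1\over2}f'''+2p^2f'$. The kernel defining $W_1$ has the Fourier transform $(i\pi/2\epsilon)\coth(\pi\omega/2\epsilon)$ for ${\rm Im}\,\omega<0$. The last integral is therefore
$${1\over2\epsilon}\int d\omega\,{\coth(\pi\omega/2\epsilon)\over\omega(\omega^2-4p^2)}
\left[{1\over2}{\partial|\hat\jmath|^2\over\partial\theta_B}+i|\hat\jmath|^2(\dot\varphi-\omega\,{\cal U})\right],$$
where $\varphi=\arg\hat\jmath$ and the contour passes just above the real axis.

The asymptotic form of $f$ gives $\hat\jmath(0)=-1$ and $\hat\jmath(\pm2p)=-e^{\pm2i\delta}$. Varying $p$ in the formula for the change of $\delta$ gives $\varphi'(0)=\partial\delta/\partial p$. The first term in the bracket is even and cancels all the poles, so it contributes $-(1/4\epsilon)\,\partial{\cal B}/\partial\theta_B$. The second term is odd and contributes only half residues. It vanishes at $\omega=\pm2p$, because $\dot\delta=p\,{\cal U}$. Near $\omega=0$ it equals $i\omega p\,\partial{\cal U}/\partial p$, which contributes $-{1\over2}\partial{\cal U}/\partial p^2$. Altogether
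$${\partial{\cal U}\over\partial\Delta}={1\over2}{\partial{\cal U}\over\partial p^2}-{1\over4\epsilon}{\partial{\cal B}\over\partial\theta_B}.$$
In (\ref{S1}), the first term turns $2TI/V$ into $2TG$, and the second gives the rest of (\ref{noise}).

\end{document}
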